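# Perfect screening by comparison with a single ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonacini, Knüpfer and Röger proved that the optimal uniform negative charge around a fixed positively charged body exists, is unique, is neutral, and screens the body completely. We give a short proof. We minimize the energy inside one explicit ball and trap the resulting potential between zero and the potential of a screened ball. The only inputs are Newton's shell theorem, the Fourier transform of the Coulomb kernel, and convex minimization in $L^2$. The proof works for every bounded measurable body in every dimension $n\ge3$.

## 1. The theorem

Let $n\ge3$ and $g(r)=r^{2-n}/((n-2)|\mathbb S^{n-1}|)$, so that $g(r)=1/(4\pi r)$ when $n=3$. For real $f\in L^1\cap L^\infty(\mathbb R^n)$ put

$$
Uf(x)=\int g(|x-y|)f(y)\,dy,\qquad I(f)=\int f\,Uf .
$$

Fix a bounded measurable set $D\subset\mathbb R^n$, the positive phase. A measurable set $C$ is *admissible* if $|C|<\infty$ and $|C\cap D|=0$. Its energy is

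$$
E(C)=I(\chi_D-\chi_C).
$$

Balls are open. For a ball $B$, let $B^*$ be the concentric ball of twice the volume.

**Theorem 1.** *There is an admissible set $A$, with net potential $\varphi=U(\chi_D-\chi_A)$, such that:*

- **(a)** *(Existence and uniqueness.) $A$ is the unique minimizer of $E$, up to null sets.*
- **(b)** *(Neutrality.) $|A|=|D|$.*
- **(c)** *(Screening.) $\varphi\ge0$ and $A=\{\varphi>0\}\setminus D$. In particular, $\varphi=0$ at every point outside $D\cup A$.*
- **(d)** *(Location.) $\{\varphi>0\}\subset B^*$ for every ball $B\supset D$, and $b^*\subset\{\varphi>0\}$ for every ball $b\subset D$.*

**Theorem 2.** *Among admissible sets of volume $\lambda>0$, the energy $E$ has a unique minimizer, up to null sets, if $\lambda\le|D|$. It has no minimizer if $\lambda>|D|$.*

For $n=3$, $D=\Omega^+$ and $A=\Omega^-$, these statements contain Theorems 2.1, 2.2 and 2.3 of [BKR] in full. Parts (a) and (b) give Theorem 2.1, and our Theorem 2 gives Theorem 2.2. Theorem 2.3 follows from (c) and two observations:

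- If $D$ has Lipschitz boundary, then $|\partial D|=0$. Hence $A=\{\varphi>0\}\setminus\overline D$ up to a null set.
- If $D$ is open and satisfies an interior ball condition, each point of $\overline D$ lies in $\overline b\subset b^*$ for some ball $b\subset D$. Hence $\varphi>0$ on $\overline D$, by (d).

We do not revisit the further results of [BKR] on the shape and regularity of $A$ or on the surface-charge limit.

## 2. Earlier proofs and what is new

**The original proof.** The argument of [BKR, §§3–4] relaxes the problem to densities on the whole space. It proves neutrality by excluding a deficit and an excess of charge separately. It then obtains screening from exchange variations, a case distinction on whether the minimizer is bounded, harmonic continuation, a touching-ball construction and Hopf's lemma. Boundedness of the minimizer comes last.

**Partial balayage.** The shortest other route I know goes through the theory of partial balayage [Sa, GS, GR], summarized in [KSS, §2]. In that language, $\chi_{D\cup A}$ is the partial balayage of $2\chi_D$ to density one. For open $D$ with null boundary, $D\cup A$ is the smash sum $D\oplus D$ of Levine and Peres [LP].

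Theorem 1 follows from the existence, structure, boundedness and monotonicity theorems of that theory, together with identity (2) below. So I do not claim the extra generality as a new result. That deduction, however, leaves the work inside the quoted theorems, whose proofs rest on the obstacle problem.

A concise recent construction, for surface measures on manifolds, is [De, Propositions 2.2 and 2.4]. It uses compactness in Sobolev spaces, truncations, $W^{2,p}$ regularity and a nondegeneracy estimate. Screening regions for point charges in the plane are constructed variationally in [LRY, §3].

**What is new.** The contribution is a self-contained proof with two simplifications.

1. *We confine the charge to $B^*$ from the start and, for Theorem 1, impose no condition on its mass.* Existence is then immediate. The single estimate $0\le\varphi\le\psi_B$, where $\psi_B$ is the potential of a screened ball, gives neutrality and shows that the confinement costs nothing.
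2. *We exclude intermediate densities with a discrete Laplacian.* This replaces both elliptic regularity and Stampacchia's lemma.

The potential is never differentiated. No Sobolev space, obstacle problem or boundary point lemma appears.

| Task | In [BKR] | Here |
|---|---|---|
| Relaxed minimizer | Weak-* semicontinuity on $\mathbb R^3$ | A continuous convex function on a bounded set in $L^2$ |
| Neutrality | Two contradiction arguments at infinity | $0\le\varphi\le\psi_B$ |
| Screening | Exchange variations, case analysis, Hopf's lemma | The same estimate |
| Boundedness | Nondegeneracy estimate | The same estimate |
| The density is $0$ or $1$ | $W^{2,p}$ theory and Stampacchia's lemma | Finite differences |
| $\varphi>0$ on $\overline D$ | $C^1$ regularity and Hopf's lemma | $\varphi\ge\psi_b$ |

**Borrowed ideas.** Relaxation to densities is used in [BKR, LRY] and in the energy definition of partial balayage [GR]. Comparing two potentials on the set where one exceeds the other is the standard argument for Teller's lemma in Thomas–Fermi theory [LS]. Comparison with a ball is a standard way to bound a swept-out region [LP, §2]. The choice of level in Section 5 is the bathtub principle [LL, Theorem 1.14].

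The statement of Lemma 2 is the known "no flat spots" property [FL, APR]. Those papers derive it from differentiability theorems. I make no priority claim for the elementary proof given here.

## 3. Three lemmas

For $f\in L^1\cap L^\infty$, splitting the kernel at distance $1$ shows that $U|f|$ is bounded. Thus all energies below converge absolutely, and $\int f_1\,Uf_2=\int f_2\,Uf_1$.

A *charge* is a bounded measurable real function with bounded support. Its potential is continuous and tends to $0$ at infinity. Relations between charges are understood almost everywhere.

We use three textbook facts.

**(N)** *Newton's theorem* [LL, §9.7]. For a charge $f$, the mean of $Uf$ over the sphere $|x-a|=r$ is
$$
\int f(y)\min\{g(r),\,g(|y-a|)\}\,dy .
$$

**(F)** *The Fourier transform of the kernel* [LL, §§5.9–5.10]. Use the unitary transform with phase $e^{-ix\cdot\xi}$. For $f\in L^1\cap L^\infty$ we have $\widehat{Uf}=|\xi|^{-2}\hat f$ as tempered distributions, and $I(f)=\int|\xi|^{-2}|\hat f|^2$. In particular $I$ is convex, and $I(f)>0$ unless $f=0$.

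**(C)** *Convex minimization* [Br, Corollary 3.23]. A continuous convex function on a nonempty, closed, bounded, convex subset of a Hilbert space attains its minimum.

**Lemma 1 (maximum principle).** *Let $f$ be a charge and $t\ge0$. If $f\le0$ on $\{Uf>t\}$, then $Uf\le t$ everywhere.*

*Proof.* Otherwise $Uf$ has a maximum $M>t$, attained on a compact set. Let $a$ be a point of that set farthest from the origin, and choose $r>0$ with $Uf>t$ on $B_r(a)$. At least half of the sphere $\partial B_r(a)$ is farther from the origin than $a$, so the mean $M'$ of $Uf$ over this sphere is less than $M$. But (N) gives
$$
M-M'=\int_{B_r(a)}f(y)\bigl(g(|y-a|)-g(r)\bigr)\,dy\le0 . \qquad\square
$$

**Lemma 2 (no flat spots).** *A charge $f$ vanishes almost everywhere on each level set of $Uf$.*

*Proof.* For $h>0$ let
$$
f_h(x)=h^{-2}\sum_{j=1}^n\bigl(2Uf(x)-Uf(x+he_j)-Uf(x-he_j)\bigr).
$$
By (F), $\widehat{f_h}=m_h\hat f$, where $m_h(\xi)=\sum_j4\sin^2(h\xi_j/2)/(h^2|\xi|^2)$. We have $0\le m_h\le1$, and $m_h(\xi)\to1$ as $h\to0$ for $\xi\neq0$. So $f_h\to f$ in $L^2$, by Plancherel's theorem and dominated convergence.

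Let $Z$ be a bounded measurable subset of a level set. Then $f_h=0$ on
$$
Z_h=\{x\in Z:\ x\pm he_j\in Z\text{ for all }j\}.
$$
Also $|Z\setminus Z_h|\to0$, because translation is continuous in $L^1$. Hence
$$
\int_Zf^2\le\|f-f_h\|_2^2+\|f\|_\infty^2\,|Z\setminus Z_h|\longrightarrow0 . \qquad\square
$$

**Lemma 3 (a screened ball).** *For a ball $B$, the potential $\psi_B=U(2\chi_B-\chi_{B^*})$ is positive in $B^*$ and zero outside $B^*$.*

*Proof.* Centre $B$ at the origin. Since $\psi_B$ is radial, (N) gives
$$
\psi_B(x)=\int_Bk-\int_{B^*\setminus B}k,\qquad k(y)=\min\{g(|x|),g(|y|)\},
$$
with the convention $g(0)=\infty$. The two regions have equal volume, and $k$ is nonincreasing in $|y|$. So $\psi_B(x)\ge0$, with equality exactly when $k$ is constant on $B^*$, that is, when $x\notin B^*$. $\square$

## 4. Proof of Theorem 1

**Step 1: minimize in a ball.** Fix a ball $B\supset D$ and put
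$$
S=B^*\setminus D,\qquad K=\{w\in L^2:\ 0\le w\le\chi_S\}.
$$
The function $J(w)=I(\chi_D-w)$ is convex. It is continuous on $K$, since
$$
|J(w)-J(w')|=\Bigl|\int(w'-w)\,U(2\chi_D-w-w')\Bigr|\le2\|U\chi_{B^*}\|_\infty|S|^{1/2}\|w-w'\|_2 . \tag{1}
$$
By (C) it has a minimizer $u\in K$. Put $\varphi=U(\chi_D-u)$. For every $w\in L^1\cap L^\infty$, expanding the square gives
$$
J(w)-J(u)=2\int\varphi\,(u-w)+I(u-w). \tag{2}
$$
For $w\in K$, apply this to $u+s(w-u)$, divide by $s$, and let $s\downarrow0$. We obtain
$$
\int\varphi\,(u-w)\ge0\qquad\text{for all }w\in K. \tag{3}
$$
For $w=\chi_{S\cap\{\varphi>0\}}$ the integrand is nonpositive, so it vanishes. Thus
$$
u=\chi_S\ \text{ on }\{\varphi>0\},\qquad u=0\ \text{ on }\{\varphi<0\}. \tag{4}
$$

**Step 2: trap the potential.** We claim that
$$
0\le\varphi\le\psi_B . \tag{5}
$$
The function $-\varphi$ is the potential of $u-\chi_D$. By (4), this charge is nonpositive where $-\varphi>0$. Lemma 1 gives $\varphi\ge0$.

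The function $\varphi-\psi_B$ is the potential of $f=\chi_D-u-2\chi_B+\chi_{B^*}$. Where $\varphi-\psi_B>0$ we have $\varphi>0$, so $u=\chi_{B^*}-\chi_D$ by (4). There $f=2(\chi_D-\chi_B)\le0$. Lemma 1 gives $\varphi\le\psi_B$.

**Step 3: screening and neutrality.** By (5) and Lemma 3, $\varphi$ vanishes outside $B^*$. Define
$$
A=\{\varphi>0\}\setminus D\subset S .
$$
On $\{\varphi>0\}$ we have $u=\chi_A$, by (4). On $\{\varphi=0\}$, Lemma 2 gives $u=\chi_D$. Since $u$ vanishes on $D$, this forces $u=0$ there. Hence $u=\chi_A$, which proves (c).

By (N), the mean of $\varphi$ over a sphere of radius $r$ enclosing $B^*$ is $g(r)(|D|-|A|)$. Since $\varphi$ vanishes on that sphere, (b) follows.

**Step 4: global minimality.** Let $C$ be any admissible set, bounded or not. By (c), $\varphi=0$ almost everywhere on $C\setminus A$. So (2) becomes
$$
E(C)-E(A)=2\int_{A\setminus C}\varphi+I(\chi_A-\chi_C). \tag{6}
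$$
The first term is nonnegative. The second is positive unless $C=A$ up to a null set. This proves (a).

**Step 5: location.** By (a), $\varphi$ does not depend on the choice of $B$. Hence (5) gives the first half of (d).

Let $b\subset D$ be a ball. The function $\psi_b-\varphi$ is the potential of $f=2\chi_b-\chi_{b^*}-\chi_D+u$. Since $\varphi\ge0$, it can be positive only in $b^*$. There $f\le2(\chi_b-\chi_D)\le0$, because $u\le1-\chi_D$. Lemma 1 gives $\varphi\ge\psi_b$, so $\varphi>0$ on $b^*$. $\blacksquare$

Both inclusions in (d) are sharp, as the case $b=D=B$ shows.

## 5. Proof of Theorem 2

The case $\lambda=|D|$ follows from Theorem 1.

**The case $\lambda>|D|$.** By Theorem 1, every admissible set of volume $\lambda$ has energy greater than $E(A)$. It suffices to show that the infimum equals $E(A)$.

Let $T_r$ be the spherical shell about the origin with inner radius $r$ and volume $\delta=\lambda-|D|$. For large $r$ it misses $B^*$, so $A\cup T_r$ is admissible and has volume $\lambda$. The potential $U\chi_{T_r}$ is radial, so (N) gives $U\chi_{T_r}\le\delta g(r)$. By (6),
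$$
E(A\cup T_r)-E(A)=I(\chi_{T_r})\le\delta^2g(r)\longrightarrow0\qquad(r\to\infty).
$$

**The case $\lambda<|D|$.** We repeat Section 4 with the level $0$ replaced by a level $t$. Let $u$ now minimize $J$ over
$$
K_\lambda=\Bigl\{w\in K:\int w\le\lambda\Bigr\},
$$
and put $\varphi=U(\chi_D-u)$. As before, $u$ exists by (C), identity (2) holds, and (3) holds for all $w\in K_\lambda$.

The function $s\mapsto|S\cap\{\varphi>s\}|$ is nonincreasing, right-continuous and eventually zero. Let $t$ be the least $s\ge0$ at which it is at most $\lambda$. If $t>0$, then $|S\cap\{\varphi\ge t\}|\ge\lambda$.

Set $w=\chi_S$ on $\{\varphi>t\}$, $w=0$ on $\{\varphi<t\}$, and $w=\theta\chi_S$ on $\{\varphi=t\}$. If $t>0$, choose $\theta\in[0,1]$ so that $\int w=\lambda$. If $t=0$, take $\theta=0$. In both cases $w\in K_\lambda$, and (3) reads
$$
0\le\int\varphi\,(u-w)=-\int|\varphi-t|\,|u-w|-t\Bigl(\lambda-\int u\Bigr).
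$$
Both terms on the right are nonpositive, so both vanish:
$$
u=\chi_S\ \text{ on }\{\varphi>t\},\qquad u=0\ \text{ on }\{\varphi<t\},\qquad t\int u=t\lambda .
$$

If $t=0$, then (4) holds. Steps 2 and 3 used only (4) and $u\in K$, so they give $\int u=|D|>\lambda$, a contradiction. Hence $t>0$ and $\int u=\lambda$.

Where $\varphi-\psi_B>t$ we have $u=\chi_S$, so the charge $f$ of Step 2 is nonpositive there. Lemma 1 gives $\varphi\le\psi_B+t$, and therefore $\{\varphi>t\}\subset B^*$. As in Step 3, Lemma 2 gives $u=0$ on $\{\varphi=t\}$. Thus
$$
u=\chi_{A_\lambda},\qquad A_\lambda=\{\varphi>t\}\setminus D,\qquad |A_\lambda|=\lambda .
$$

Finally, let $C$ be any admissible set of volume $\lambda$. Then
$$
\int\varphi\,(\chi_{A_\lambda}-\chi_C)=\int(\varphi-t)(\chi_{A_\lambda}-\chi_C)\ge0,
$$
because the last integrand is nonnegative almost everywhere. By (2) and (F), $E(C)>E(A_\lambda)$ unless $C=A_\lambda$ up to a null set. $\blacksquare$
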